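\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Suno}{\mathbb S^1}
\newcommand{\A}{\mathcal A}
\newcommand{\ABV}{\overline{\mathcal A}_{BV}}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\Xaff}{X^{\rm aff}_\ell}
\newcommand{\len}{\operatorname{len}}

\title{A short proof of the formula for the strict $BV$-relaxed area
of piecewise Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellettini, Carano and Scala found the relaxed area, with respect to the
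strict $BV$-convergence, of planar piecewise Lipschitz maps jumping on a
network of curves. We give a short, self-contained proof of their formula.
It uses neither currents nor the slicing theory of $BV$ maps, and it does
not deform the network. The domain may be any bounded open set, and the
curves may form cusps.
\end{abstract}

\noindent{\bf AMS subject classification:} 49J45, 49Q05, 49Q20, 26B30.

\section{Introduction}\label{sec:intro}

Fix a bounded open set $\Om\subset\R^2$. The graph of a locally Lipschitz
map $v:\Om\to\R^2$ has area
\[
\A(v,\Om):=\int_\Om|\M(\nabla v)|\,dx
=\int_\Om\sqrt{1+|\nabla v|^2+|Jv|^2}\,dx .
\]
Here $Jv=\det\nabla v$, matrices carry the Frobenius norm, and
\[
\M(\nabla v):=(e_1,\partial_1v)\wedge(e_2,\partial_2v)
\in\textstyle\bigwedge_2\R^4\simeq\R^6 .
\]
The components of $\M(\nabla v)$ are $1$, $Jv$, and the four \emph{mixed}
components $\pm\partial_iv^j$. The relaxation of $\A$ in $L^1$ is not
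subadditive in the domain \cite{AD}. This has led to the study
\cite{Mu,BCS1,BCS} of
\[
\ABV(u,\Om):=\inf\Big\{\liminf_{k\to\infty}\A(v_k,\Om):\
v_k\in C^1(\Om;\R^2),\ v_k\to u\text{ strictly in }BV(\Om;\R^2)\Big\},
\]
where strict convergence means that $v_k\to u$ in $L^1$ and
$|Dv_k|(\Om)\to|Du|(\Om)$. The purpose of this paper is to give an
elementary proof of the main theorem of Bellettini, Carano and Scala
\cite{BCS}, which evaluates $\ABV$ on the following maps.

A \emph{network} is a set $\Sigma=\bigcup_{\ell=1}^n\overline{J_\ell}$,
where the arcs $J_\ell=\alpha_\ell((a_\ell,b_\ell))$ are pairwise disjoint
and contained in $\Om$, and each $\alpha_\ell\in C^2([a_\ell,b_\ell];\R^2)$
has unit speed and is injective on $(a_\ell,b_\ell)$. We say that
$u\in BV(\Om;\R^2)$ is \emph{piecewise Lipschitz} if, for some network
$\Sigma$, the set $\Om\setminus\Sigma$ is a finite disjoint union of open
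sets on each of which $u$ is Lipschitz. Such a map is bounded, and its two
traces $u_\ell^\pm(t)$ at $\alpha_\ell(t)$ are Lipschitz functions of $t$.
With $I=[0,1]$, they span the ruled surface
\[
\Xaff(t,s):=\big(t,\ su_\ell^+(t)+(1-s)u_\ell^-(t)\big),
\qquad (t,s)\in[a_\ell,b_\ell]\times I .
\]

The network cuts a small disc centred at $p\in\Sigma\cap\Om$ into finitely
many sectors. Let $\beta_1,\dots,\beta_N$ be the limits of $u$ at $p$ from
these sectors, listed counterclockwise. Let
$\widetilde\gamma_p:\Suno\to\R^2$ be a Lipschitz curve which runs once
through the segments $[\beta_1,\beta_2],\dots,[\beta_N,\beta_1]$, in this
order. The finitely many points $p_1,\dots,p_m$ at which $N\ge3$ are the
\emph{junction points}. Finally, for $\varphi\in{\rm Lip}(\Suno;\R^2)$ let
\[
P(\varphi):=\inf\Big\{\int_{B_1}|Jv|\,dx:\
v\in{\rm Lip}(\overline B_1;\R^2),\ v=\varphi\text{ on }\Suno\Big\}.
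\]
This is finite, because $|x|\varphi(x/|x|)$ is a competitor.

\begin{Theorem}[\textbf{The relaxed area formula}]\label{thm:main}
If $u:\Om\to\R^2$ is piecewise Lipschitz, then
\begin{equation}\label{eq:main}
\ABV(u,\Om)=\int_{\Om\setminus\Sigma}|\M(\nabla u)|\,dx
+\sum_{\ell=1}^n\int_{[a_\ell,b_\ell]\times I}
|\partial_t\Xaff\wedge\partial_s\Xaff|\,dt\,ds
+\sum_{i=1}^mP(\widetilde\gamma_{p_i}).
\end{equation}
\end{Theorem}

This contains \cite[Theorem 1.1]{BCS}. That result assumes in addition that
$\partial\Om$ is of class $C^1$, that the curves reach it transversally at
distinct points, and that the components of $\Om\setminus\Sigma$ are
Lipschitz domains. In that case the sectors at $p_i$ correspond one-to-one
to the components adjacent to $p_i$.

In \cite{BCS}, the lower bound along a jump curve comes from slicing,
comparison with mass-minimizing integral currents, and the isoperimetric
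inequality. For a straight jump, \cite[Remark 3.6]{BCS} gives a second
route, through the minimal liftings of Jerrard and Jung \cite{JJ} and
Mucci's uniqueness theorem for the limit Cartesian current \cite{Mu}. That
current does not in general detect the last term of \eqref{eq:main}
\cite[Example 4.5]{BCS}, which is handled there by relaxing $P$ to $BV$
curves. For the upper bound, the network is first made radial near each
junction, and this requires a long curvature estimate. Since then, Carano
\cite{Ca} has treated all $0$-homogeneous $BV$ maps, Scala \cite{Sc} has
proved that $\ABV(u,\cdot)$ is a measure for every $u\in BV(\Om;\R^2)$, and
Mucci and Scala \cite{MS} have used \eqref{eq:main} as the starting point
for other polyconvex energies. We know of no second proof of the whole
formula.

Our proof has three steps.
\begin{enumerate}
\item In Section \ref{sec:prelim} we show, by two integrations by parts,
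that the integral of a test $2$-form over the graph of $v_k$ has the same
limit along all uniformly bounded sequences converging strictly to $u$.
This is the part of \cite{JJ,Mu} that we need. Its proof is short because
the limit does not have to be identified.
\item In Section \ref{sec:curves} we open each jump curve into a thin lens,
whose width is proportional to the distance from $\partial\Om$ and from the
rest of the network. The lenses are then automatically disjoint. This one
construction produces the first two terms of \eqref{eq:main}, and by the
first step it also gives the matching lower bound.
\item In Section \ref{sec:junctions} we find, for an arbitrary
approximating sequence, shrinking circles around each junction on which
$P$ converges to $P(\widetilde\gamma_{p_i})$. The circles are chosen by
Fatou's lemma, and the same statement serves for both inequalities.
\end{enumerate}
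The steps are combined in Section \ref{sec:proof}. We use only textbook
facts on Lipschitz and $BV$ maps \cite{AFP}. Ideas taken from the papers
above are credited where they occur, but none of their results is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and strict convergence}

Let $U\subset\R^2$ be bounded and open, and let $u\in BV(U;\R^2)$.

\begin{Definition}[\textbf{Admissible sequence}]
A sequence of locally Lipschitz maps $v_k:U\to\R^2$ is admissible in $U$ if
$\sup_k\|v_k\|_\infty<\infty$ and $v_k\to u$ strictly in $BV(U;\R^2)$.
\end{Definition}

The next statement is due in substance to Jerrard and Jung \cite{JJ} for
the mixed components (see also \cite{RS}), and to Mucci \cite{Mu} for the
Jacobian. As in those works, the ingredients are the chain rule and the
absence of cancellation in $\nabla v_k$. We express the latter by the
estimate \eqref{eq:aligned}, familiar from Reshetnyak's continuity theorem.
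The explicit primitive \eqref{eq:F} then takes the place of the theory of
liftings.

\begin{Lemma}[\textbf{Independence of the sequence}]\label{lem:indep}
Let $\xi\in C_c^\infty(U\times\R^2;\R^6)$. Then
\[
\lim_{k\to\infty}\int_U\xi(x,v_k)\cdot\M(\nabla v_k)\,dx
\]
exists and has the same value for all sequences $(v_k)$ admissible in $U$.
\end{Lemma}

\begin{proof}
Two admissible sequences can be interlaced into one, so it suffices to prove
that the limit exists. Let $R=\sup_k\|v_k\|_\infty$. The integrand is a sum
of terms
\[
f(x,v_k),\qquad \omega(x,v_k)\cdot\partial_iv_k,\qquad g(x,v_k)\,Jv_k,
\]
with $f,\omega,g$ smooth and compactly supported. The integral of the first
term converges because $v_k\to u$ in $L^1$.

\smallskip
\textit{Step 1: the third term reduces to the second.} Let
$G(x,y)=\int_0^{y_1}g(x,\tau,y_2)\,d\tau$. The function $G(x,v_k(x))$ is
Lipschitz with compact support in $U$, so the Jacobian of
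$x\mapsto(G(x,v_k(x)),v_k^2(x))$ has zero integral. By the chain rule, this
reads
\[
\int_Ug(x,v_k)Jv_k\,dx=\int_U\Big((\partial_{x_2}G)(x,v_k)\,\partial_1v_k^2
-(\partial_{x_1}G)(x,v_k)\,\partial_2v_k^2\Big)dx .
\]
The coefficients on the right can be cut off outside $\{|y|\le R\}$ without
changing the integral.

\smallskip
\textit{Step 2: the second term.} Fix $\eta>0$. Below, $C$ is independent
of $k$ and $\eta$. Choose $E\in C_c^\infty(U;\R^{2\times2})$ with $|E|\le1$
and $\int_UE:dDu>|Du|(U)-\eta$. By strict convergence,
$\int_U(|\nabla v_k|-E:\nabla v_k)\,dx<\eta$ for large $k$. Every matrix
$Z$ satisfies $\big|Z-|Z|E\big|^2\le2|Z|(|Z|-E:Z)$. Hence, if
$\zeta=\zeta(x)$ is the $i$-th column of $E$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:aligned}
\int_U\big|\partial_iv_k-|\nabla v_k|\,\zeta\big|\,dx\le C\sqrt\eta
\qquad\text{for large }k .
\end{equation}
Thus only the component of $\omega$ along $\zeta$ matters, and we integrate
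$\omega$ in that direction:
\begin{equation}\label{eq:F}
F(x,y):=\int_0^{\lambda}\zeta\cdot\omega(x,y-s\zeta)\,ds,
\qquad \lambda:=\frac{\zeta\cdot y}{|\zeta|^2+\eta}.
\end{equation}
The function $F$ is smooth and vanishes for $x$ outside a compact subset of
$U$. Its gradient in $y$ is
\[
\nabla_yF=\frac{\zeta\cdot\omega(x,y-\lambda\zeta)}{|\zeta|^2+\eta}\,\zeta
+\int_0^\lambda\nabla_y(\zeta\cdot\omega)(x,y-s\zeta)\,ds .
\]
Since $|\lambda||\zeta|\le|y|$, we have
$|\nabla_yF|\le\|\omega\|_\infty+R\|\nabla_y\omega\|_\infty$ for $|y|\le R$.
The scalar product of the last integral with $\zeta$ equals
$\zeta\cdot\omega(x,y)-\zeta\cdot\omega(x,y-\lambda\zeta)$, and so
\[
|\zeta\cdot(\omega-\nabla_yF)|
=\frac{\eta\,|\zeta\cdot\omega(x,y-\lambda\zeta)|}{|\zeta|^2+\eta}
\le\sqrt\eta\,\|\omega\|_\infty .
\]
These two bounds and \eqref{eq:aligned} yield
\[
\int_U\big|(\omega-\nabla_yF)(x,v_k)\cdot\partial_iv_k\big|\,dx\le C\sqrt\eta
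\qquad\text{for large }k .
\]
On the other hand, $\partial_i[F(x,v_k(x))]$ has zero integral, so
\[
\int_U\nabla_yF(x,v_k)\cdot\partial_iv_k\,dx
=-\int_U(\partial_{x_i}F)(x,v_k)\,dx
\longrightarrow-\int_U(\partial_{x_i}F)(x,u)\,dx .
\]
Therefore the upper and lower limits of
$\int_U\omega(x,v_k)\cdot\partial_iv_k\,dx$ are finite and differ by at most
$C\sqrt\eta$. As $\eta$ is arbitrary, they coincide.
\end{proof}

Locally Lipschitz maps may be used in place of $C^1$ maps in the definition
of $\ABV$, as noted in \cite[Section 2.2]{Sc}. This follows from the usual
Meyers--Serrin construction.

\begin{Lemma}[\textbf{Smoothing}]\label{lem:smooth}
If $w:U\to\R^2$ is locally Lipschitz, there are maps $v\in C^\infty(U;\R^2)$
for which $\|v-w\|_{L^1}+\|\M(\nabla v)-\M(\nabla w)\|_{L^1}$ is arbitrarily
small.
\end{Lemma}

\begin{proof}
Take a locally finite cover of $U$ by open sets $U_j\Subset U$, $j\ge1$, and
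a partition of unity $\psi_j\in C_c^\infty(U_j)$. Given $\delta>0$, choose
mollifiers $\varrho_j$ such that $z_j=(\psi_jw)*\varrho_j-\psi_jw$ is
supported in $U_j$ and
$(1+\|\nabla w\|_{L^\infty(U_j)})\|z_j\|_{W^{1,2}}\le2^{-j}\delta$. Put
$z=\sum_jz_j$. Then $v=w+z$ is smooth, $\|z\|_{W^{1,2}}\le\delta$, and
$\||\nabla w||\nabla z|\|_{L^2}\le\delta$. We conclude because
$|Jv-Jw|\le|\nabla w||\nabla z|+|\nabla z|^2$ and $U$ is bounded.
\end{proof}

\subsection{The planar Plateau problem}

We regard closed curves as $2\pi$-periodic maps on $\R$, and write
$\len(\varphi)=\int_0^{2\pi}|\dot\varphi|\,d\theta$. The two homotopies in
the next proof are those of \cite[Proposition 2.9 and Lemma 2.10]{BCS}.

\begin{Lemma}[\textbf{Continuity and invariance of $P$}]\label{lem:P}
Let $\varphi,\psi$ be closed Lipschitz curves, and let $h:\R\to\R$ be
Lipschitz with $h(\theta+2\pi)=h(\theta)+2\pi$. Then
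\[
|P(\varphi)-P(\psi)|\le\|\varphi-\psi\|_\infty
\big(\len(\varphi)+\len(\psi)\big),\qquad P(\varphi\circ h)=P(\varphi).
\]
\end{Lemma}

\begin{proof}
Let $H:\Suno\times I\to\R^2$ be Lipschitz and let $v$ be a competitor for
$H(\cdot,0)$. The map equal to $v(2x)$ for $|x|\le\frac12$, and to
$H(x/|x|,2|x|-1)$ for $\frac12\le|x|\le1$, is a competitor for $H(\cdot,1)$.
By a change of variables and by symmetry,
\[
|P(H(\cdot,1))-P(H(\cdot,0))|\le\int_{\Suno\times I}|JH|\,d\theta\,ds .
\]
For the first claim take $H=(1-s)\varphi+s\psi$. For the second take
$H=\varphi((1-s)\theta+sh(\theta))$. Its image is Lebesgue null, so $JH=0$
a.e.\ by the area formula.
\end{proof}

Every closed Lipschitz curve can be written as $\varphi=c\circ h$, where $c$
has constant speed $\len(\varphi)/2\pi$, and $h$ is as in the lemma,
nondecreasing, and vanishes at a prescribed point $\theta_0$. Indeed, take
$h(\theta)=\frac{2\pi}{\len(\varphi)}\int_{\theta_0}^\theta|\dot\varphi|$,
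or $h(\theta)=\theta-\theta_0$ if $\varphi$ is constant. In particular,
$P(\widetilde\gamma_p)$ does not depend on how the polygon is parametrized.

\begin{Lemma}[\textbf{Almost shortest curves through given points}]
\label{lem:polygon}
Let $\widetilde\gamma$ be the closed polygon with vertices
$\beta_1,\dots,\beta_N,\beta_{N+1}=\beta_1$, and let
$L=\sum_{j=1}^N|\beta_{j+1}-\beta_j|$. Let $\varphi_k$ be closed Lipschitz
curves with $\limsup_k\len(\varphi_k)\le L$. Suppose that there are
$\theta_k^1\le\dots\le\theta_k^{N+1}=\theta_k^1+2\pi$ such that
$\varphi_k(\theta_k^j)\to\beta_j$ for each $j$. Then
$P(\varphi_k)\to P(\widetilde\gamma)$.
\end{Lemma}

\begin{proof}
By invariance, we may assume that $\varphi_k$ has constant speed and
$\theta_k^1=0$. By the Arzel\`a--Ascoli theorem, every subsequence has a
further subsequence along which $\theta_k^j\to\theta^j$ and
$\varphi_k\to\varphi$ uniformly. The limit $\varphi$ is
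$\frac L{2\pi}$-Lipschitz and $\varphi(\theta^j)=\beta_j$, so
\[
|\beta_{j+1}-\beta_j|\le\frac L{2\pi}(\theta^{j+1}-\theta^j),
\qquad j=1,\dots,N .
\]
Both sides add up to $L$. Hence equality holds for each $j$, which forces
$\varphi$ to be affine on $[\theta^j,\theta^{j+1}]$. Thus $\varphi$
parametrizes the polygon, and Lemma \ref{lem:P} gives
$P(\varphi_k)\to P(\varphi)=P(\widetilde\gamma)$ along this subsequence.
The limit is always the same, so the whole sequence converges.
\end{proof}

\section{Relaxation along the jump curves}\label{sec:curves}

From now on $u$ is as in Theorem \ref{thm:main}, and $\G(u)$ denotes the
sum of the first two terms on the right of \eqref{eq:main}. We recall
\cite[Section 3.7]{AFP} that, for Borel sets $B\subset\Om$,
\begin{equation}\label{eq:Du}
|Du|(B)=\int_B|\nabla u|\,dx+\int_{B\cap\Sigma}|u^+-u^-|\,d\mathcal H^1 .
\end{equation}

Subdividing the curves does not affect \eqref{eq:main}. We cut them wherever
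they pass through an endpoint of some curve, and then halve each piece.
After this, each $\alpha_\ell$ is injective on $[a_\ell,b_\ell]$, and no
$J_\ell$ meets the finite set $V$ of all endpoints. We put
$\Om':=\Om\setminus V$, so that $|Du|(\Om')=|Du|(\Om)$.

Let $\nu_\ell$ be the counterclockwise rotation of $\dot\alpha_\ell$ by
$\pi/2$. Exchanging $u_\ell^+$ and $u_\ell^-$ does not affect
\eqref{eq:main} either, so we let $u^+_\ell$ be the trace on the side of
$\nu_\ell$. The wall which closes the graph of $u$ over $J_\ell$ is
\[
\Psi_\ell(t,s):=\big(\alpha_\ell(t),\ su_\ell^+(t)+(1-s)u_\ell^-(t)\big)
\in\R^4,\qquad (t,s)\in Q_\ell:=(a_\ell,b_\ell)\times I .
\]
Its tangent $2$-vector is
\[
\tau_\ell:=\partial_t\Psi_\ell\wedge\partial_s\Psi_\ell
=\big(\dot\alpha_\ell,\ s\dot u_\ell^++(1-s)\dot u_\ell^-\big)
\wedge\big(0,\ u_\ell^+-u_\ell^-\big).
\]
Since $|\dot\alpha_\ell|=1$, we have
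$|\tau_\ell|=|\partial_t\Xaff\wedge\partial_s\Xaff|$, and the mixed part of
$\tau_\ell$ has norm $|u_\ell^+-u_\ell^-|$.

We now tilt each wall into a graph over a thin region, and compress $u$
next to it to make room. Constructions of this kind appear in \cite{BPT}.
The choice of width \eqref{eq:width} lets us treat the whole network at
once.

\begin{Proposition}[\textbf{Opening the jump}]\label{prop:open}
There is a sequence $(w_k)$, admissible in $\Om'$, such that
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\int_{\Om'}\Phi(x,w_k,\M(\nabla w_k))\,dx
=\int_{\Om\setminus\Sigma}\Phi(x,u,\M(\nabla u))\,dx
+\sum_{\ell=1}^n\int_{Q_\ell}\Phi(\Psi_\ell,\tau_\ell)\,dt\,ds
\end{equation}
for every continuous $\Phi:\R^4\times\R^6\to\R$ which is positively
$1$-homogeneous in the last variable. In particular,
$\A(w_k,\Om')\to\G(u)$.
\end{Proposition}

\begin{proof}
\textit{Step 1: the lenses.} The set $\partial\Om\cup(\Sigma\setminus J_\ell)$
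is closed, contains $V$, and does not meet $J_\ell$. Hence
\begin{equation}\label{eq:width}
d_\ell(t):={\rm dist}\big(\alpha_\ell(t),\
\partial\Om\cup(\Sigma\setminus J_\ell)\big)
\end{equation}
is $1$-Lipschitz, positive on $(a_\ell,b_\ell)$, and zero at the endpoints.
Dropping the index $\ell$, we set
\[
\Lambda_\eps(t,s):=\alpha(t)+\eps s\,d(t)\,\nu(t),
\qquad (t,s)\in(a,b)\times(-3,3).
\]
As $\alpha$ is an embedded compact $C^2$ arc, the map
$(t,\sigma)\mapsto\alpha(t)+\sigma\nu(t)$ is an orientation-preserving $C^1$
diffeomorphism for small $|\sigma|$. So, for small $\eps\in(0,\frac16)$,
$\Lambda_\eps$ is a locally bi-Lipschitz homeomorphism, with
$J\Lambda_\eps>0$ a.e., onto an open neighbourhood of $J_\ell$. We call this
neighbourhood a lens.

We have $|\Lambda_\eps(t,s)-\alpha(t)|<d(t)/2$. Therefore the lens lies in
$\Om'$ and meets $\Sigma$ only where $s=0$. Different lenses are disjoint,
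because a common point would give
\[
|\alpha_\ell(t)-\alpha_{\ell'}(t')|
<\tfrac12\big(d_\ell(t)+d_{\ell'}(t')\big)
\le|\alpha_\ell(t)-\alpha_{\ell'}(t')| .
\]
The halves $\{s>0\}$ and $\{s<0\}$ of a lens are connected subsets of
$\Om\setminus\Sigma$. Hence $u$ is Lipschitz on each of them, with a constant
independent of $\eps$.

\smallskip
\textit{Step 2: the maps.} In each lens define
\[
w_\eps(\Lambda_\eps(t,s)):=
\begin{cases}
su^+(t)+(1-s)u^-(t)&\text{if }0\le s\le1,\\
u(\Lambda_\eps(t,2s-2))&\text{if }1<s\le2,
\end{cases}
\]
and let $w_\eps:=u$ in the rest of $\Om'$. The definitions match at
$s=0,1,2$. The modified region contains $\Sigma\cap\Om'$, and it is closed
in $\Om'$ because $d(a)=d(b)=0$. Thus $w_\eps$ is locally Lipschitz in
$\Om'$. Moreover $\|w_\eps\|_\infty\le\|u\|_\infty$ and the modified region
has measure $O(\eps)$, so $w_\eps\to u$ in $L^1$.

\smallskip
\textit{Step 3: the limit.} The integral of
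$\Phi(x,w_\eps,\M(\nabla w_\eps))$ over the unmodified region tends to the
first term on the right of \eqref{eq:limit}. Over a lens, parametrize the
graph by $Y_\eps:=(\Lambda_\eps,w_\eps\circ\Lambda_\eps)$. The chain rule
gives $\partial_tY_\eps\wedge\partial_sY_\eps
=J\Lambda_\eps\ \M(\nabla w_\eps)\circ\Lambda_\eps$ a.e. By homogeneity and
a change of variables, the modified part of the lens contributes
\[
\int_{(a,b)\times(0,2)}
\Phi(Y_\eps,\partial_tY_\eps\wedge\partial_sY_\eps)\,dt\,ds .
\]
For $0<s<1$ we have $Y_\eps=\Psi+\eps(s\,d\,\nu,0)$, which tends to $\Psi$
in $W^{1,\infty}$. For $1<s<2$ we have $|Y_\eps|+|\partial_tY_\eps|\le C$
and $|\partial_sY_\eps|\le C\eps$. So the contribution tends to
$\int_Q\Phi(\Psi,\tau)\,dt\,ds$. This proves \eqref{eq:limit} for
$w_k:=w_{\eps_k}$, with any $\eps_k\to0$.

Taking for $\Phi$ the norm of the mixed part, and using \eqref{eq:Du}, we
get $\int_{\Om'}|\nabla w_k|\,dx\to|Du|(\Om')$. Hence $(w_k)$ is admissible.
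Taking for $\Phi$ the full norm, we get $\A(w_k,\Om')\to\G(u)$.
\end{proof}

\begin{Proposition}[\textbf{Lower bound away from the junctions}]
\label{prop:lower}
Let $(v_k)$ be admissible in $\Om'$. Let $D_k$ be a union of discs centred
at the points of $V\cap\Om$, with radii tending to $0$. Then
\[
\liminf_{k\to\infty}\A(v_k,\Om\setminus D_k)\ge\G(u).
\]
\end{Proposition}

\begin{proof}
Let $T$ be the $\R^6$-valued measure on $\Om'\times\R^2$ defined by
\[
\langle T,\xi\rangle:=\int_{\Om\setminus\Sigma}\xi(x,u)\cdot\M(\nabla u)\,dx
+\sum_{\ell=1}^n\int_{Q_\ell}\xi(\Psi_\ell)\cdot\tau_\ell\,dt\,ds .
\]
The map $x\mapsto(x,u(x))$ is injective on $\Om\setminus\Sigma$. Each
$\Psi_\ell$ is injective on the set where $u_\ell^+\ne u_\ell^-$, and
$\tau_\ell=0$ a.e.\ outside that set. The images of these $n+1$ maps are
disjoint. So no cancellation occurs, and $|T|(\Om'\times\R^2)=\G(u)$.

Let $\xi\in C_c^\infty(\Om'\times\R^2;\R^6)$ with $|\xi|\le1$. For large
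$k$, $\xi$ vanishes on $D_k\times\R^2$. By Lemma \ref{lem:indep} and
\eqref{eq:limit},
\begin{align*}
\liminf_{k\to\infty}\A(v_k,\Om\setminus D_k)
&\ge\lim_{k\to\infty}\int_{\Om'}\xi(x,v_k)\cdot\M(\nabla v_k)\,dx\\
&=\lim_{k\to\infty}\int_{\Om'}\xi(x,w_k)\cdot\M(\nabla w_k)\,dx
=\langle T,\xi\rangle .
\end{align*}
The supremum of the right-hand side over $\xi$ is $|T|(\Om'\times\R^2)$.
\end{proof}

\section{Junction points}\label{sec:junctions}

Fix $p\in V\cap\Om$ and write $\mathbf e(\theta)=(\cos\theta,\sin\theta)$.
Along each of the $N$ arcs issuing from $p$, the derivative of the distance
from $p$ with respect to arc length tends to $1$ at $p$. So, for small $r$,
the part of the $j$-th arc in $B_r(p)$ has length $r+o(r)$, and it is a
polar graph $\{p+\rho\,\mathbf e(\vartheta_j(\rho)):0<\rho<r\}$ with
$\vartheta_j$ continuous. The arcs are disjoint, so we can arrange that
$\vartheta_1<\dots<\vartheta_N<\vartheta_{N+1}:=\vartheta_1+2\pi$. The
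sectors at $p$ are the sets
\[
S_j=\{p+\rho\,\mathbf e(\theta):\ 0<\rho<r,\
\vartheta_j(\rho)<\theta<\vartheta_{j+1}(\rho)\},\qquad j=1,\dots,N .
\]
They are connected, so $u$ is Lipschitz on $S_j$, with limit $\beta_j$ at
$p$. From \eqref{eq:Du}, with $\beta_{N+1}=\beta_1$,
\begin{equation}\label{eq:density}
|Du|(\overline B_r(p))=Lr+o(r),\qquad
L:=\sum_{j=1}^N|\beta_{j+1}-\beta_j| .
\end{equation}

\begin{Proposition}[\textbf{Good circles}]\label{prop:circles}
Let $(v_k)$ be admissible in $\Om'$ and let $p\in V\cap\Om$. After passing
to a subsequence, there are radii $r_k\to0^+$ such that the curves
$\varphi_k(\theta):=v_k(p+r_k\mathbf e(\theta))$ satisfy
\[
\sup_k\len(\varphi_k)<\infty,\qquad P(\varphi_k)\to P(\widetilde\gamma_p).
\]
\end{Proposition}

\begin{proof}
We may assume that $v_k\to u$ a.e. Then, for a.e.\ small $\rho$, we have
$v_k\to u$ at $\mathcal H^1$-a.e.\ point of $\partial B_\rho(p)$. Let
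$L_k(\rho)$ be the length of $\theta\mapsto v_k(p+\rho\,\mathbf e(\theta))$.
By Fatou's lemma and \eqref{eq:density},
\[
\int_0^r\liminf_{k\to\infty}L_k(\rho)\,d\rho
\le\limsup_{k\to\infty}\int_{B_r(p)}|\nabla v_k|\,dx
\le|Du|(\overline B_r(p))=Lr+o(r).
\]
The second inequality follows from strict convergence in $\Om'$ and lower
semicontinuity of the total variation in $\Om'\setminus\overline B_r(p)$.

Hence, for each integer $q\ge1$, there is a small $\rho_q\in(0,1/q)$ such
that $\liminf_kL_k(\rho_q)<L+1/q$ and $v_k\to u$ a.e.\ on
$\partial B_{\rho_q}(p)$. In each arc $S_j\cap\partial B_{\rho_q}(p)$ pick a
point $x_q^j$ of convergence. Then choose $k_q>k_{q-1}$ with
\[
L_{k_q}(\rho_q)<L+1/q,\qquad
|v_{k_q}(x_q^j)-u(x_q^j)|<1/q\quad\text{for }j=1,\dots,N .
\]
The points $x_q^1,\dots,x_q^N$ are in counterclockwise order, and
$u(x_q^j)\to\beta_j$ as $q\to\infty$. So Lemma \ref{lem:polygon} applies to
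the curves $\theta\mapsto v_{k_q}(p+\rho_q\mathbf e(\theta))$.
\end{proof}

\section{Proof of the relaxation formula}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All junction points belong to $V$, since a point of $J_\ell$ has two
sectors. If $p\in V\cap\Om$ is not a junction point, then
$\widetilde\gamma_p$ lies in a segment. So does the cone over it with vertex
$\beta_1$, and thus $P(\widetilde\gamma_p)=0$. We therefore have to prove
that
\[
\ABV(u,\Om)=\G(u)+\sum_{p\in V\cap\Om}P(\widetilde\gamma_p).
\]
In both parts of the proof we apply Proposition \ref{prop:circles}
successively at all $p\in V\cap\Om$, without relabelling subsequences. We
call the resulting radii and curves $r_k^p$ and $\varphi_k^p$. For large $k$
the discs $B_k^p:=B_{r_k^p}(p)$ have disjoint closures contained in $\Om$,
and we denote their union by $D_k$.

\smallskip
\textit{Lower bound.} Let $v_k\in C^1(\Om;\R^2)$ converge strictly to $u$.
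We may assume that $(v_k)$ is uniformly bounded. Indeed, take a bounded
$\chi\in C^1(\R)$ with $0\le\chi'\le1$ and $\chi(t)=t$ for
$|t|\le\|u\|_\infty$, and replace $v_k$ by $(\chi(v_k^1),\chi(v_k^2))$. This
preserves the $L^1$ limit and increases neither $|\nabla v_k|$ nor $|Jv_k|$.
By lower semicontinuity of the total variation, the convergence remains
strict.

Thus $(v_k)$ is admissible in $\Om'$. Pass to a subsequence along which
$\A(v_k,\Om)$ tends to its lower limit, and then choose the discs. Since
$x\mapsto v_k(p+r_k^px)$ is a competitor for $P(\varphi_k^p)$,
\[
\A(v_k,\Om)\ge\A(v_k,\Om\setminus D_k)+\sum_p\int_{B_k^p}|Jv_k|\,dx
\ge\A(v_k,\Om\setminus D_k)+\sum_pP(\varphi_k^p).
\]
By Propositions \ref{prop:lower} and \ref{prop:circles}, the lower limit of
the right-hand side is at least $\G(u)+\sum_pP(\widetilde\gamma_p)$.

\smallskip
\textit{Upper bound.} Choose the discs for the sequence $(w_k)$ of
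Proposition \ref{prop:open}. We fill each disc with a Plateau competitor
concentrated near its centre, as in \cite{Pa} and \cite[Theorem 4.3]{BCS}.
Fix $p$ and omit it from the notation. Take a competitor $z_k$ for
$P(\varphi_k)$ with $\int_{B_1}|Jz_k|\,dx\le P(\varphi_k)+1/k$, and extend it
by $z_k(x):=z_k(x/|x|)$ for $|x|>1$. Choose $0<\delta_k<\min\{r_k,1\}$ with
$\delta_k\|z_k\|_{W^{1,1}(B_1)}\le1/k$. Define
\[
v_k(x):=z_k\Big(\frac{x-p}{\delta_k}\Big)\quad\text{in }B_k^p,
\qquad v_k:=w_k\quad\text{in }\Om\setminus D_k .
\]
The definitions agree on $\partial B_k^p$, so $v_k$ is locally Lipschitz in
all of $\Om$. By scaling, and because $Jz_k=0$ a.e.\ outside $B_1$,
\[
\int_{B_k^p}\big(|v_k|+|\nabla v_k|\big)dx
\le\frac1k+\pi r_k^2\|u\|_\infty+r_k\len(\varphi_k)\to0,
\qquad
\int_{B_k^p}|Jv_k|\,dx\le P(\varphi_k)+\frac1k .
\]
The first estimate and the admissibility of $(w_k)$ give $v_k\to u$ in $L^1$
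and $\limsup_k\int_\Om|\nabla v_k|\,dx\le|Du|(\Om)$. Hence $v_k\to u$
strictly in $BV(\Om;\R^2)$. Using
$|\M(\nabla v_k)|\le1+|\nabla v_k|+|Jv_k|$ in $D_k$, we obtain
\[
\A(v_k,\Om)\le\A(w_k,\Om')+\sum_pP(\varphi_k^p)+o(1)
\longrightarrow\G(u)+\sum_pP(\widetilde\gamma_p).
\]
Finally, Lemma \ref{lem:smooth} replaces $v_k$ by a smooth map, changing
$v_k$ and $\M(\nabla v_k)$ by at most $1/k$ in $L^1$. This preserves both
the strict convergence and the bound on the area.
\end{proof}

\end{document}
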